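\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}[2]{\{#1\mapsto #2\}}
\newcommand{\sand}{\mathbin{\&}}

\begin{document}

\title{A direct proof of strong completeness for the predicate logic of the continuous t-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castaño, Díaz Varela and Savoy showed that Hájek's basic predicate logic becomes strongly complete for continuous t-norms once the axiom $\forall x\,\chi^2\to(\forall x\chi)^2$ and Ku\l acka's infinitary rule are added. We give a short and elementary proof of their theorem. Its Henkin construction changes neither the theory nor the language, and the resulting chain is embedded in a continuous t-norm in one step, without the structure theory of BL-chains.
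\end{abstract}

\section{Introduction}

The first completeness theorems for real-valued predicate logics concerned single t-norms. Hay \cite{Hay} treated the \L ukasiewicz t-norm in 1963, using an infinitary rule, and Horn \cite{Horn} treated the Gödel t-norm in 1969. Hájek's calculus BL$\forall$ \cite{Hajek} is sound for all continuous t-norms, but its completeness theorem requires arbitrary BL-chains.

Two ingredients are missing from BL$\forall$. The first is an Archimedean principle. Montagna \cite{Montagna} expressed it by an infinitary rule in a language with an extra connective. Ku\l acka \cite{Kulacka} then obtained strong completeness for propositional logic in the original language, with the rule (Inf) recalled below. The second is the commutation of squares with infima, expressed by the axiom (RC), whose role was identified by Hájek and Montagna \cite{HM}. Castaño, Díaz Varela and Savoy \cite{CDS} proved that BL$\forall$ with (Inf) and (RC) is strongly complete for continuous t-norms.

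The proof in \cite{CDS} has two parts. The syntactic part establishes proof by cases through two transfinite inductions, adds new constants, and builds an increasing sequence of theories whose union must be shown to be closed under the infinitary rule. Bílková, Cintula and Lávička \cite{BCL} give a general Lindenbaum lemma of this kind for infinitary propositional logics. The algebraic part decomposes the Lindenbaum chain into Wajsberg hoops \cite{Busaniche}, saturates it \cite{CT}, passes to a countable weakly saturated subalgebra, and applies an embedding theorem from \cite{HM}.

In this paper we prove the same theorem without any of these tools. On the syntactic side we keep the theory $\Gamma$ fixed and build only a sequence of weaker and weaker unprovable formulas $\phi_i$. A formula $\psi$ is declared true when $\Gamma\vdash\phi_i\vee\psi$ for some $i$. No hypothesis is ever added, so proof by cases is not needed. On the algebraic side we fill each Archimedean class of the Lindenbaum chain to a real interval. The filled chain is dense, so it sits in $[0,1]$, and the intervals are the summands of the required t-norm. Apart from elementary facts about BL$\forall$, we quote only Cantor's theorem on dense orders and the continuity of ordinal sums of continuous t-norms.

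Several of the ideas are borrowed. Growing an unprovable disjunction is one half of the Henkin constructions in \cite{Hajek,CDS}, and free variables serve as witnesses as in Rasiowa and Sikorski \cite{RS}. The Archimedean classes are the components of the usual decomposition \cite{Busaniche}. Lemma \ref{holder} is a form of the theorem of Hölder \cite{Holder} and Clifford \cite{Clifford}, and we prove it by the classical counting method. Making a chain dense in order to apply Cantor's theorem is familiar from \cite{Horn,JM}. Finally, (RC) is used for the same purpose as in \cite{HM,CDS}.

Section \ref{prelim} fixes the notation and states the facts we quote. Section \ref{logic} presents the calculus, the Henkin construction and soundness. Section \ref{complete} proves the embedding lemma and the completeness theorem. It ends with an example showing that (Inf) cannot be restricted to sentences.

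\section{Preliminaries}\label{prelim}

\subsection{Hájek's basic predicate logic}

As in \cite{CDS}, we work in a countable language with predicate symbols, constants and infinitely many variables. Formulas are built with $\to$, $\&$, $0$, $\forall$ and $\exists$. We abbreviate $\alpha\sand(\alpha\to\beta)$ by $\alpha\wedge\beta$, and $((\alpha\to\beta)\to\beta)\wedge((\beta\to\alpha)\to\alpha)$ by $\alpha\vee\beta$. For $n\in\mathbb N=\{1,2,\dots\}$, the formula $\beta^n$ is $\beta\sand\cdots\sand\beta$ with $n$ factors.

The calculus BL$\forall$ has the rules of Modus Ponens and Generalization, the axioms of the propositional logic BL \cite[Chapter 2]{Hajek}, and the following axioms, in which $x$ is not free in $\gamma$ and $t$ is a term substitutable for $x$ in $\chi$:
\begin{itemize}
\item[] ($\forall$1)\quad $\forall x\chi\to\chi\s{x}{t}$,
\item[] ($\exists$1)\quad $\chi\s{x}{t}\to\exists x\chi$,
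\item[] ($\forall$2)\quad $\forall x(\gamma\to\chi)\to(\gamma\to\forall x\chi)$,
\item[] ($\exists$2)\quad $\forall x(\chi\to\gamma)\to(\exists x\chi\to\gamma)$,
\item[] (Lin)\quad $\forall x(\chi\vee\gamma)\to(\forall x\chi\vee\gamma)$.
\end{itemize}
Formulas that differ only in the names of bound variables are provably equivalent, and we identify them. Thus the substitution $\chi\s{x}{t}$ is always allowed. We use freely the lattice laws for $\vee$ and the following two theorems of BL:
\begin{gather}
(\alpha\to\beta)\vee(\beta\to\alpha),\label{prelin}\\
(\theta\vee\alpha)\to\bigl((\theta\vee(\alpha\to\beta))\to(\theta\vee\beta)\bigr).\label{mp}
\end{gather}

\subsection{Continuous t-norms and BL-chains}

A \emph{BL-chain} is a chain with least element $0$ and greatest element $1$, equipped with a commutative, associative, monotone product with unit $1$ and an operation $\to$ such that
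\[
ab\le c\iff a\le b\to c,\qquad\qquad b(b\to a)=a\quad\text{whenever }a\le b .
\]
It follows that $ab\to c=a\to(b\to c)$. A \emph{continuous t-norm} is a continuous, commutative, associative, monotone operation $*$ on $[0,1]$ with unit $1$. With its residuum $x\Rightarrow y=\max\{z: x*z\le y\}$ it forms a BL-chain. Examples are the \L ukasiewicz t-norm $\max\{x+y-1,0\}$ and the ordinary product.

We need two textbook facts.
\begin{description}
\item[Ordinal sums \cite{KMP}.] Take nondegenerate closed subintervals of $[0,1]$ with disjoint interiors, each carrying an operation that is order-isomorphic to a continuous t-norm. The operation that agrees with the given one on each interval, and is the minimum on all other pairs, is a continuous t-norm.
\item[Cantor's theorem \cite{Rosenstein}.] A densely ordered chain with two distinct endpoints and a countable dense subset is order-isomorphic to a dense subset of $[0,1]$ containing $0$ and $1$.
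\end{description}

\subsection{Models and validity}

A \emph{structure} $\mathbf M$ over a continuous t-norm $*$ consists of a nonempty set $M$, an element of $M$ for each constant, and a map $M^n\to[0,1]$ for each $n$-ary predicate symbol. Given a valuation $v$ of the variables in $M$, the value $\|\psi\|^{\mathbf M,v}$ is computed by reading $\&$, $\to$, $0$, $\forall$, $\exists$ as $*$, $\Rightarrow$, $0$, $\inf$, $\sup$. We call $\mathbf M$ a \emph{model} of $\psi$ if this value is $1$ for every $v$. We write $\Gamma\vDash\phi$ if, over every continuous t-norm, every model of all the formulas in $\Gamma$ is a model of $\phi$.

\section{The predicate logic based on t-norms}\label{logic}

The calculus of \cite{CDS} adds to BL$\forall$ the rule
\begin{equation}\tag{Inf}
\frac{\theta\vee(\alpha\to\beta^n):n\in\mathbb N}{\theta\vee(\alpha\to\alpha\sand\beta)}
\end{equation}
and the axiom schema
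\begin{equation}\tag{RC}
\forall x(\chi\sand\chi)\to(\forall x\chi)\sand(\forall x\chi).
\end{equation}
We write $\Gamma\vdash\phi$ if $\phi$ ends a well-ordered sequence of formulas, each of which is an axiom, belongs to $\Gamma$, or follows from earlier ones by one of the three rules.

In (Inf), $\theta$, $\alpha$ and $\beta$ are arbitrary formulas, as in the formal definition of proof in \cite[Section 3]{CDS}. The text accompanying the rule there speaks of sentences. Remark \ref{sentences} shows that completeness fails under that narrower reading.

\subsection{A Henkin construction}

\begin{lemma}\label{henkin}
If $\Gamma\nvdash\phi$, there is a set $T$ of formulas such that $\phi\notin T$ and, for all formulas $\alpha,\beta,\chi$:
\begin{enumerate}
\item[\rm(T1)] $T$ contains every formula provable from $\Gamma$ and is closed under Modus Ponens;
\item[\rm(T2)] $\alpha\to\beta\in T$ or $\beta\to\alpha\in T$;
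\item[\rm(T3)] if $\chi\s{x}{t}\in T$ for every term $t$, then $\forall x\chi\in T$;
\item[\rm(T4)] if $\alpha\to\beta^n\in T$ for every $n$, then $\alpha\to\alpha\sand\beta\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
List all formulas as $\psi_0,\psi_1,\dots$. We define formulas $\phi_i$ with $\Gamma\nvdash\phi_i$, starting from $\phi_0=\phi$. Given $\phi_i$, let $\theta=\phi_i\vee\psi_i$. If $\Gamma\vdash\theta$, put $\phi_{i+1}=\phi_i$. Otherwise put $\phi_{i+1}=\theta\vee\psi_i'$, where $\psi_i'$ is chosen as follows. Note that $\theta\vee\psi_i$ is equivalent to $\theta$, and so is unprovable from $\Gamma$.
\begin{itemize}
\item If $\psi_i$ is $\forall x\chi$, let $\psi_i'$ be $\chi\s{x}{y}$, with $y$ a variable not occurring in $\theta$. A proof of $\theta\vee\psi_i'$ would give one of $\theta\vee\psi_i$ by Generalization and (Lin).
\item If $\psi_i$ is $\alpha\to\alpha\sand\beta$, then by (Inf) there is an $n$ with $\Gamma\nvdash\theta\vee(\alpha\to\beta^n)$. Let $\psi_i'$ be $\alpha\to\beta^n$.
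\item In all other cases let $\psi_i'$ be $\psi_i$.
\end{itemize}
In every case $\Gamma\nvdash\phi_{i+1}$ and $\vdash\phi_i\to\phi_{i+1}$. Define
\[
T=\{\psi:\Gamma\vdash\phi_i\vee\psi\text{ for some }i\}.
\]
An index $i$ that works for $\psi$ can be replaced by any larger one, so (T1) follows from \eqref{mp}. If $\vdash\psi\to\phi_j$ for some $j$, then $\psi\notin T$, since otherwise $\Gamma\vdash\phi_i\vee\phi_j$ for some $i$, and hence $\Gamma\vdash\phi_{\max\{i,j\}}$. In particular $\phi\notin T$.

Now suppose $\psi_i\notin T$. Then $\Gamma\nvdash\phi_i\vee\psi_i$, so both $\psi_i$ and $\psi_i'$ are disjuncts of $\phi_{i+1}$. Thus $\psi_i'\notin T$, which proves (T3) and (T4). If moreover $\psi_i$ is $\alpha\to\beta$, then \eqref{prelin} gives $\vdash\phi_{i+1}\vee(\beta\to\alpha)$, which proves (T2).
\end{proof}

The set $T$ need not be closed under Generalization. Its free variables act as names of individuals.

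\subsection{Soundness}

\begin{lemma}\label{sound}
If $\Gamma\vdash\phi$, then $\Gamma\vDash\phi$.
\end{lemma}

\begin{proof}
BL$\forall$ is sound \cite[Chapter 5]{Hajek}. The axiom (RC) is valid because the continuous monotone map $x\mapsto x*x$ preserves infima. For (Inf), fix a model of the premises and a valuation at which $\theta$ has value less than $1$. The values $a,b$ of $\alpha,\beta$ then satisfy $a\le b^n$ for all $n$. Let $d=\lim_n b^n$. By continuity $d*b=d$. Since $a\le d$, we have $a=(d\Rightarrow a)*d$, and therefore $a*b=a$.
\end{proof}

\section{Completeness}\label{complete}

Let $T$ be as in Lemma \ref{henkin}, and identify two formulas $\alpha,\beta$ when both $\alpha\to\beta$ and $\beta\to\alpha$ lie in $T$. By (T1) and (T2), the propositional Lindenbaum construction \cite[Chapter 2]{Hajek} turns the set of equivalence classes $[\alpha]$ into a countable BL-chain $\mathbf A_T$. In it, $[\alpha]\le[\beta]$ if and only if $\alpha\to\beta\in T$, and $[\alpha]=1$ if and only if $\alpha\in T$. By (T4), this chain satisfies
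\begin{equation}\tag{K}
\text{if $a\le b^n$ for all $n$, then $ab=a$.}
\end{equation}

\begin{lemma}\label{quant}
In $\mathbf A_T$ we have $[\forall x\chi]=\inf_t[\chi\s{x}{t}]$ and $[\exists x\chi]=\sup_t[\chi\s{x}{t}]$, where $t$ ranges over all terms.
\end{lemma}

\begin{proof}
By ($\forall$1), $[\forall x\chi]$ is a lower bound. Let $[\gamma]$ be any lower bound, and rename $x$ so that it is not free in $\gamma$. Then $\forall x(\gamma\to\chi)\in T$ by (T3), so $[\gamma]\le[\forall x\chi]$ by ($\forall$2). For the supremum, apply the same argument to $\chi\to\gamma$, using ($\exists$1) and ($\exists$2).
\end{proof}

In the next three lemmas, $\mathbf A$ is any countable BL-chain with $0<1$ that satisfies (K). Write $a\sim b$ if $a^n\le b$ and $b^n\le a$ for some $n$. This is an equivalence relation, and from now on a \emph{class} is one of its equivalence classes. Classes are convex, so they are ordered among themselves, and the top class is $\{1\}$. Since $\min\{a,b\}^2\le ab\le\min\{a,b\}$, we have $ab\sim\min\{a,b\}$. In particular each class is closed under products.

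\begin{lemma}\label{classes}
Let $a<b$. If $a\not\sim b$, then $ab=a$ and $b\to a=a$. If $a\sim b$, then $b\to a$ lies in the class of $a$.
\end{lemma}

\begin{proof}
If $a\not\sim b$, then $a<b^n$ for all $n$, and (K) gives $ab=a$. So the product of two elements of different classes is their minimum. Now let $c=b\to a$, so that $a=bc\sim\min\{b,c\}$. If $a\not\sim b$, this forces $c\sim a$, and hence $a=bc=c$. If $a\sim b$, then $c\ge a$ cannot lie in a higher class, because that would give $a=bc=b$.
\end{proof}

\begin{lemma}\label{holder}
For each class $C\ne\{1\}$ there is a strictly decreasing map $\ell\colon C\to(0,\infty)$ such that, with $L=\sup\ell(C)\in(0,\infty]$ and for $a,b\in C$,
\begin{align}
\ell(b\to a)&=\ell(a)-\ell(b)\qquad\text{if }a<b,\label{res}\\
\ell(ab)&=\min\{\ell(a)+\ell(b),L\}.\label{prod}
\end{align}
The set $\ell(C)$ is either dense in $(0,L)$ or equal to the set of positive integers $\le L$. It contains $L$ if $L$ is finite.
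\end{lemma}

\begin{proof}
For $u,a\in C$ let $N_u(a)$ be the least $n\ge1$ with $u^n\le a$, and set $u^0=1$. Let $a<b$ in $C$, and put $m=N_u(b)$ and $n=N_u(b\to a)$. As $u^{n-1}>b\to a$, residuation gives
\begin{equation}\label{count}
u^{m+n}\le b(b\to a)=a<bu^{n-1}\le u^{m+n-2}.
\end{equation}
Hence $N_u(a)$ is $m+n-1$ or $m+n$. We first construct a positive map $\ell$ satisfying \eqref{res}.

\emph{Case 1: $C$ has a greatest element $u$.} The element $u^{m-1}\to b$ lies in $C$, so $b=u^{m-1}(u^{m-1}\to b)\le u^m$, that is, $b=u^m$. Now \eqref{count} gives $a<u^{m+n-1}$, so $N_u(a)=m+n$. Take $\ell=N_u$.

\emph{Case 2: $C$ has no greatest element.} Fix $d\in C$. For each $k$ choose $d=d_0<\dots<d_k$ in $C$, and then $u_k\in C$ greater than all the elements $d_{j+1}\to d_j$. Then $d_{j+1}u_k>d_j$ for each $j<k$. So $u_k^k>d$, that is, $N_{u_k}(d)>k$. Given $a\in C$, choose $r$ with $a^r\le d$ and $d^r\le a$. All the ratios $N_{u_k}(a)/N_{u_k}(d)$ lie in $[1/r,r]$. As $C$ is countable, there is one subsequence along which these ratios converge for every $a$. Let $\ell(a)$ be the limit. The error in \eqref{count} is at most $1$ and the denominators tend to infinity, so \eqref{res} holds.

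In both cases \eqref{res} shows that $\ell$ is strictly decreasing. If we put $\ell(1)=0$ and $s^+=\max\{s,0\}$, then $\ell(b\to a)=(\ell(a)-\ell(b))^+$ throughout $C\cup\{1\}$. The identity $ab\to c=a\to(b\to c)$ therefore gives
\[
(\ell(c)-\ell(ab))^+=(\ell(c)-\ell(a)-\ell(b))^+\qquad(a,b,c\in C).
\]
Taking $c=ab$ yields $\ell(ab)\le\ell(a)+\ell(b)$. If $\ell(ab)<L$, taking $c$ with $\ell(c)>\ell(ab)$ yields equality. This proves \eqref{prod}.

The last two assertions follow from $\ell(a^n)=\min\{n\ell(a),L\}$. Indeed, in Case 1 the map $\ell$ has integer values and $\ell(u)=1$. In Case 2 we have $\ell(u_k^k)<\ell(d)=1\le L$, so $\ell(u_k)<1/k$.
\end{proof}

\begin{lemma}\label{embed}
There is a continuous t-norm $*$ and an embedding $h$ of $\mathbf A$ into $([0,1],*,\Rightarrow)$ such that, for every nonempty $X\subseteq A$:
\begin{enumerate}
\item if $a=\sup X$ in $\mathbf A$, then $h(a)=\sup h(X)$;
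\item if $a=\inf X$ and $a^2=\inf\{x^2:x\in X\}$ in $\mathbf A$, then $h(a)=\inf h(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The order.} Call a class \emph{thin} if it has just one element and that element has no immediate successor in $A$. For example, $\{1\}$ is thin. We attach a \emph{block} to each class $C$. A thin class is its own block. For any other class, take $\ell$ and $L$ from Lemma \ref{holder}, and let the block be a copy of $\{s\in\mathbb R:0<s\le L\}$ with the reverse order. We call $s$ the \emph{length} of the corresponding point, and we identify $a\in C$ with the point of length $\ell(a)$. Such a block has no greatest point, and its least point, if there is one, belongs to $C$.

Arranging the blocks in the order of their classes gives a chain $B\supseteq A$ with endpoints $0$ and $1$. This chain is densely ordered. Indeed, of two consecutive points, the lower would be the greatest point of its block and the upper would be the least point of its block. The lower would then form a thin class, and the upper would be its immediate successor in $A$, which is impossible. The elements of $A$ and the points of rational length form a countable dense subset of $B$. By Cantor's theorem we may regard $B$ as a dense subset of $[0,1]$. Each block is convex in $B$ and has no Dedekind gaps, so it is an interval of $[0,1]$. Let $h$ be the inclusion of $A$ in $[0,1]$.

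\emph{The operations.} If $x$ and $y$ have lengths $s$ and $t$ in the same non-thin block, let $x*y$ be the point of that block of length $\min\{s+t,L\}$. For all other $x,y\in[0,1]$ let $x*y=\min\{x,y\}$. The closure of a non-thin block is a copy of the \L ukasiewicz t-norm, via $s\mapsto1-s/L$, if $L<\infty$. It is a copy of the product t-norm, via $s\mapsto e^{-s}$, if $L=\infty$. So $*$ is an ordinal sum, and hence a continuous t-norm. By Lemma \ref{classes} and \eqref{prod}, it extends the product of $\mathbf A$.

For the residuum it suffices to consider $a<b$ in $A$. If $a\sim b$, the greatest $z$ with $b*z\le a$ is the point of length $\ell(a)-\ell(b)$ in their block, and this is $b\to a$ by \eqref{res}. If $a\not\sim b$ and $z>a$, then $b*z$ equals $\min\{b,z\}$ or lies in the block of $b$, so $b*z>a$. Hence $b\Rightarrow a=a=b\to a$. Thus $h$ is an embedding.

\emph{Suprema and infima.} Let $a$ be as in (1) or (2), and let $a'$ be the supremum or infimum, respectively, of $X$ in $[0,1]$. Suppose $a'\ne a$. The open interval between $a$ and $a'$ contains no element of $A$, but it contains some $y\in B$. Then $y$ lies in the block of a non-thin class $C$, and $C$ is not dense in that block. By Lemma \ref{holder}, the elements of $C$ are the points of integer length. So there is a greatest element $b$ of $A$ below $y$, and $b\in C$.

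In case (1) we have $a'<y<a$. Then $b$ is an upper bound of $X$ smaller than $a$, a contradiction.

In case (2) we have $a<y<a'$. Then $b\ge a$ is a lower bound of $X$, so $a=b\in C$. Since $a=\inf X$ and $a\notin X$, the element $a$ has no immediate successor in $A$. It is therefore the greatest element of $C$. Thus every $x\in X$ lies in a higher class, and so does $x^2$. This gives $a\le\inf\{x^2:x\in X\}=a^2$, so $a$ is idempotent. Every element of $C$ is at least some power of $a$, so $C=\{a\}$. Hence $C$ is thin, again a contradiction.
\end{proof}

\begin{theorem}[Completeness, \cite{CDS}]\label{main}
For every set of formulas $\Gamma$ and every formula $\phi$,
\[
\Gamma\vdash\phi\iff\Gamma\vDash\phi .
\]
\end{theorem}

\begin{proof}
One direction is Lemma \ref{sound}. For the other, suppose $\Gamma\nvdash\phi$. Take $T$ from Lemma \ref{henkin}, and take $*$ and $h$ from Lemma \ref{embed} applied to $\mathbf A_T$. Let $\mathbf M$ be the structure over $*$ whose domain is the set of all terms, in which each constant denotes itself and
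\[
P^{\mathbf M}(t_1,\dots,t_n)=h[P(t_1,\dots,t_n)].
\]
Let $v$ be the valuation $v(x)=x$. We show that $\|\psi\|^{\mathbf M,v}=h[\psi]$ for every formula $\psi$, by induction on the number of connectives and quantifiers.

The atomic case is the definition of $\mathbf M$, and the connective cases hold because $h$ is a homomorphism. By Lemma \ref{quant} and (RC),
\[
[\forall x\chi]^2=[\forall x(\chi\sand\chi)]=\inf_t[\chi\s{x}{t}]^2 .
\]
So Lemma \ref{embed}(2) applies to the infimum $[\forall x\chi]=\inf_t[\chi\s{x}{t}]$. Every term denotes itself under $v$, and we get
\[
\|\forall x\chi\|^{\mathbf M,v}=\inf_t\|\chi\s{x}{t}\|^{\mathbf M,v}=\inf_t h[\chi\s{x}{t}]=h[\forall x\chi].
\]
The case of $\exists x\chi$ follows in the same way from Lemma \ref{embed}(1).

The universal closure of each member of $\Gamma$ is provable from $\Gamma$, so it lies in $T$ and has value $1$. Thus $\mathbf M$ is a model of $\Gamma$. Since $\phi\notin T$, we have $\|\phi\|^{\mathbf M,v}=h[\phi]<1$. Hence $\Gamma\nvDash\phi$.
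\end{proof}

The proof is now complete. We close by justifying our reading of the infinitary rule.

\begin{remark}\label{sentences}
If (Inf) is allowed only for sentences $\theta,\alpha,\beta$, then Theorem \ref{main} fails, even for sentences $\phi$. Let
\[
\Gamma=\{P(x)\to Q(x)^n:n\in\mathbb N\},\qquad \phi=\forall x\,(P(x)\to P(x)\sand Q(x)).
\]
Then $\Gamma\vDash\phi$ by Lemma \ref{sound}. For $k\in\mathbb N\cup\{\infty\}$, let $\mathbf M_k$ be the structure over the product t-norm with domain $\mathbb N$ in which $P(m)=2^{-m}$, while $Q(m)=1$ for $m<k$ and $Q(m)=1/2$ for $m\ge k$. Any other predicate is identically $1$, and any constant denotes $1$. Write $\|\cdot\|_k$ for values in $\mathbf M_k$. Every such value is $0$ or an integer power of $1/2$. An induction on formulas shows that, if $Q$ occurs $r$ times in $\psi$, then under every valuation
\[
2^{-r}\|\psi\|_\infty\le\|\psi\|_k\le2^{r}\|\psi\|_\infty .
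\]

Let $S$ be the set of formulas of which $\mathbf M_k$ is a model for all sufficiently large finite $k$. It contains the axioms and is closed under Modus Ponens and Generalization. It contains $\Gamma$, because $P(x)\to Q(x)^n$ holds in $\mathbf M_k$ for $k\ge n$. It does not contain $\phi$, whose value is $1/2$ for every finite $k$.

It remains to see that $S$ is closed under (Inf) for sentences. Suppose all the premises lie in $S$. If $\|\alpha\|_\infty=0$, then $\|\alpha\|_k=0$ for all $k$, and the conclusion lies in $S$. Otherwise there is an $n$ with $\|\alpha\|_k>2^{-n}$ for all $k$. For large $k$, the $n$th premise gives $\|\theta\|_k=1$ or $\|\beta\|_k>1/2$, and the latter means $\|\beta\|_k=1$. Again the conclusion lies in $S$. So the restricted calculus does not derive $\phi$ from $\Gamma$.
\end{remark}

\end{document}
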